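# The optimal complexity of decentralized non-convex finite-sum optimization on every network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the minimization of an average of $nm$ smooth non-convex functions, stored $m$ per node on a strongly connected directed graph $\mathcal G$. In one iteration, each node evaluates one component gradient and communicates with its neighbors. We show that on every such graph, the optimal number of iterations for a linear-span method to reach an $\epsilon$-accurate stationary point is
$$\Theta\Big(m+D+\big(\sqrt{m/n}+\chi(\mathcal G)\big)\frac{L\Delta}{\epsilon}\Big).$$
Here $L$ is the smoothness constant, $\Delta$ the initial gap, $D$ the diameter, and $\chi(\mathcal G)$ an explicit graph parameter. Up to constants, $\chi$ is no larger than the network factors in earlier bounds, and it can be smaller by a power of $n$. The upper bound is attained by a gradient tracking method that compensates delays by prediction and correction. Restarting this method gives a linear rate under the Polyak–Łojasiewicz (PL) condition.

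## I. Introduction

Let $n$ nodes communicate over a directed graph $\mathcal G=(\mathcal V,\mathcal E)$, each holding $m$ smooth functions. The nodes seek a stationary point of
$$F(x):=\frac1n\sum_{i=1}^n f_i(x),\qquad f_i(x):=\frac1m\sum_{c=1}^m f_{i,c}(x),\qquad x\in\mathbb R^p. \tag{1}$$
Xin, Khan, and Kar [1, Theorem 1] proved that GT-SAGA solves this problem in $O(EL\Delta/\epsilon)$ iterations, plus a term that grows with the heterogeneity of the $f_i$. Their factor is
$$E=\max\Big\{\frac{m^{2/3}}{n^{1/3}},\,1,\,\frac{\lambda}{(1-\lambda)^2},\,\frac{\lambda^{1/2}m^{1/2}}{(1-\lambda)^{3/4}}\Big\},$$
where $\lambda$ is the second largest singular value of a doubly stochastic weight matrix $W$. This paper determines the best possible replacement for $E$ on each graph.

### A. Related work

Recursive variance reduction lowers the sampling term to $\sqrt{m/n}$, as in GT-SARAH [2] and DESTRESS [3]. The best bounds we know are those of DEAREST$^+$ [4]. For symmetric $W$, and under a weaker smoothness condition than ours, it needs $\tilde O(m+(1+\sqrt{m/n})L\Delta/\epsilon)$ computation rounds and $\tilde O(L\Delta/(\sqrt{1-\lambda}\,\epsilon))$ communication rounds. Under our smoothness condition, the logarithmic factors can be avoided by running [2] with Chebyshev gossip [5], at the price of a heterogeneity term. Peng, Tang, and Jia [6] showed that the sampling term is necessary for all randomized methods.

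The communication lower bounds in [4], [7], [8] select a hard graph for each value of the spectral gap or the diameter. They do not determine the complexity on a given graph. Tyurin [9] obtains graph-by-graph bounds, up to logarithms, in a different model with online gradients and limited bandwidth.

Several of our ingredients are known. The local estimator is a variant of SARGE [10] and ZeroSARAH [11]. Relaying along trees appears in [12], and extrapolated queries are used against delay in [13], [14]. Correcting a prediction by its delayed error is the idea of the Smith predictor. Lemma 2 uses a push-sum type normalization, and local approximations of averaging are studied in coarse geometry [15]. Our hard instances build on the zero-chains of [16].

### B. Our contributions

*1) General smooth non-convex problems.* We give upper and lower bounds that match up to universal constants on every strongly connected graph. They contain no hidden logarithms and no heterogeneity term, and they do not require doubly stochastic weights.

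*2) Problems under the PL condition.* We obtain a linear rate governed by the same parameter $\chi$, which improves [1, Theorem 2].

*3) Convergence analysis.* We show that errors caused by delays of different scales are almost orthogonal in frequency. The hard instance shows that the remaining interaction between scales is unavoidable.

### C. Outline of the paper and notation

Section II states the algorithm and the main results, and Section III gives examples. Sections IV and V prove the upper and lower bounds. Section VI concludes.

We write $d(r,i)$ for the length of a shortest directed path from $r$ to $i$, and extend $d$ to sets by taking minima. The maximum of $d$ is $D$, and its mean over all $n^2$ pairs is $\bar d$. We set $N=nm$, $J=\frac1n\mathbf 1\mathbf 1^\top$, and $s_-=\max\{-s,0\}$. A bar over a node-indexed family denotes its average. The symbols $\lesssim$, $\asymp$, and $C$ involve only universal constants.

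## II. The GT-PC algorithm and main results

All nodes start at the origin.

**Assumption 1.** Each $f_{i,c}$ is $L$-smooth, and $F(0)-F^*\le\Delta$, where $F^*=\inf F$.

**Assumption 2.** The graph $\mathcal G$ is strongly connected.

**Assumption 3** (Theorem 3 only). For some $\mu>0$ and all $x$, $2\mu(F(x)-F^*)\le\|\nabla F(x)\|^2$.

We use the standard linear-span model [4], [5]. In each iteration, every node queries one component and sends a message of any length to its out-neighbors. The query of node $i$ at iteration $t$ must lie in the span of the gradients computed by nodes $r$ at iterations $t'<t$ with $t'+d(r,i)\le t$. An output after $K$ iterations obeys the same rule with $t=K+1$. Methods may be randomized and may know $\mathcal G,L,\Delta,\epsilon$.

Let $K^*$ be the least $K$ for which some method guarantees $\mathbb E\|\nabla F(x_i^{\rm out})\|^2\le\epsilon$ at every node, on every instance of every dimension.

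The network parameter has two parts. Call a real matrix $A$ *$t$-local* if $A_{ir}=0$ whenever $d(r,i)>t$. The first part is the number of hops needed for approximate averaging:
$$\tau:=\min\{t\ge1:\ \|A-J\|\le 1/100\text{ for some $t$-local }A\}.$$

The second part measures how many nodes are remote. Call a nonnegative array $(\theta_{jl})_{l\le j}$, indexed by integers, *admissible* if
$$\sum_{j,l}\theta_{jl}^2\le1\qquad\text{and}\qquad\sum_l4^{j-l}\theta_{jl}^2\le1\ \text{ for every }j. \tag{2}$$
For a finitely supported nonnegative sequence $a=(a_j)$, define
$$\operatorname{val}(a,\theta):=\Big(\sum_l\Big(\sum_{j\ge l}a_j\theta_{jl}\Big)^2\Big)^{1/2},\qquad \|a\|_\star:=\sup_{\theta\text{ admissible}}\operatorname{val}(a,\theta).$$
For $R:\mathcal V\to\{0,\dots,2D\}$, let $\pi_j$ be the fraction of nodes with $2^j\le R_i<2^{j+1}$, and put $[R]:=\|(2^j\pi_j)_j\|_\star$. Let $R^B_i:=d(B,i)+d(i,B)$ be the round-trip distance between $i$ and a set $B$. We define
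$$\sigma:=\max_{|B|\ge n/2}[R^B],\qquad \chi(\mathcal G):=\tau+\sigma .$$

The algorithm communicates through a *mixing scheme*. This consists of an integer $t_0\ge1$, a function $R$ as above, and matrices $M_1,M_2,\dots$ such that
$$\|M_t-J\|\le9\cdot2^{-t},\qquad [M_t]_{ir}\ne0\ \Rightarrow\ d(r,i)\le R_r+R_i+t\,t_0. \tag{3}$$
Its *cost* is $t_0+[R]$. Lemma 2 constructs a scheme of cost at most $\chi$.

Let $b$ be the least power of two that is at least $\max\{\sqrt{m/n},\,t_0+[R]\}$, and let $Q=\lceil m/b\rceil$. Let $h_i$ be the least power of two with $h_i\ge2$ and $h_i>R_i/b$.

Given a sequence $z$ with $z^k=0$ for $k\le0$, node $i$ forms the estimator $g=\operatorname{Est}_i[z]$ as follows. It sets $g^k=\nabla f_i(0)$ for $k\le0$ and initializes a table $\mathsf t_c=\nabla f_{i,c}(0)$. For $k\ge1$, it draws a fresh list $I$ of $b$ independent uniform indices and sets
$$g^k=\Big(1-\frac1Q\Big)g^{k-1}+\frac1{Qm}\sum_{c=1}^m \mathsf t_c+\frac1b\sum_{c\in I}\Big[\nabla f_{i,c}(z^k)-\Big(1-\frac1Q\Big)\nabla f_{i,c}(z^{k-1})-\frac{\mathsf t_c}Q\Big].$$
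It then overwrites the next $\min\{b,m\}$ table entries, in cyclic order, with gradients at $z^k$.

**Algorithm 1** (GT-PC, gradient tracking with prediction and correction, at node $i$).

1. Initialize the tables and obtain $\nabla F(0)$ along spanning trees. For $k\le0$, set $x_i^k=\hat x_i^k=0$ and $q_i^k=\nabla f_i(0)$.
2. With $g_i=\operatorname{Est}_i[x_i]$ and $\hat g_i=\operatorname{Est}_i[\hat x_i]$, compute for $k\ge1$
$$\hat x_i^k=2x_i^{k-h_i}-x_i^{k-2h_i},\qquad q_i^k=\hat g_i^k+g_i^{k-h_i}-\hat g_i^{k-h_i},$$
$$x_i^k=-\alpha k\nabla F(0)-\alpha\sum_{t=1}^{k}t\sum_r[M_t]_{ir}\big(q_r^{k-t}-q_r^{k-t-1}\big). \tag{4}$$
3. After $T$ steps, one node draws $k$ uniformly from $\{0,\dots,T-1\}$. All nodes obtain along spanning trees, and output, the *reference point* $x^k:=-\alpha\sum_{s=0}^{k-1}\bar q^s$.

Node $i$ computes $q_i^k$ from states that are at least $h_i$ steps old, so the network never waits for a remote node. No batch gradient is computed after initialization.

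### A. General smooth non-convex functions

**Theorem 1.** *Let Assumptions 1 and 2 hold, and let $\alpha=c_1/L$ for a sufficiently small universal constant $c_1>0$. With any mixing scheme, GT-PC satisfies*
$$\sum_{k\ge0}\mathbb E\Big[\|\nabla F(x^k)\|^2+\frac{L^2}n\sum_i\|x_i^k-x^k\|^2\Big]\le\frac{5\Delta}\alpha. \tag{5}$$
*In particular, $\nabla F(x_i^k)\to0$ and $x_i^k-x_r^k\to0$ almost surely and in mean square. For $0<\epsilon\le L\Delta$, the output is $\epsilon$-accurate after*
$$O\Big(m+D+\big(\sqrt{m/n}+t_0+[R]\big)\frac{L\Delta}\epsilon\Big)$$
*iterations. The scheme can be chosen with $t_0+[R]\le\chi(\mathcal G)$.*

**Theorem 2.** *There is a universal $c_0>0$ such that, for every strongly connected $\mathcal G$, every $m\ge1$, and every $0<\epsilon\le c_0L\Delta$,*
$$K^*\asymp m+D+\big(\sqrt{m/n}+\chi(\mathcal G)\big)\frac{L\Delta}\epsilon .$$

The next result relates $\chi$ to familiar quantities.

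**Proposition 1.** *We have $\bar d/\log(2n)\lesssim\chi\lesssim1+\bar d$. If $W$ is a doubly stochastic $1$-local matrix with $\lambda=\|W-J\|<1$, then $\chi\lesssim(1-\lambda)^{-1}$. If $W$ is also symmetric, then $\chi\lesssim(1-\lambda)^{-1/2}$.*

**Remark 1 (Comparison with GT-SAGA).** Proposition 1 gives $\sqrt{m/n}+\chi\lesssim E$ for every weight matrix allowed in [1], and the heterogeneity term is gone. Our additive $m$ pays for the initial gradient table, which [1] does not count. The additive $D$ is needed because we require accuracy at every node, whereas [1] averages over the nodes.

**Remark 2 (Message length).** The scheme of cost $\chi$ may use long messages. The following two schemes send only $O(1)$ vectors per link per iteration.

- *Gossip.* Let $A$ be a power of $W$, or a Chebyshev polynomial in a symmetric $W$, of degree $t_0$, with $A\mathbf 1=\mathbf 1$ and $\|A-J\|\le1/2$. Take $M_t=A^t$ and $R=0$. Then (4) is the tracking recursion $y^{k+1}=A(y^k+q^k-q^{k-1})$, $x^{k+1}=Ax^k-\alpha y^{k+1}$ for the stacked local vectors, with $y_i^0=\nabla F(0)$. The cost is $O((1-\lambda)^{-1})$, or $O((1-\lambda)^{-1/2})$ in the symmetric case.
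- *Trees.* Take $M_t=J$, $t_0=1$, and $R_i=d(o,i)+d(i,o)$ for a root $o$. Partial sums travel to $o$, and states travel back, along shortest-path trees. The best root gives cost at most $1+2\bar d$. This is within a factor $O(\log 2n)$ of $\chi$ on every graph.

### B. Global PL condition

**Theorem 3.** *Let Assumptions 1–3 hold, and let $\kappa=L/\mu$ and $0<\epsilon\le\Delta/2$. Restart GT-PC from its output every $T=\lceil5/(\mu\alpha)\rceil$ steps. Then all nodes obtain a common point $x$ with $\mathbb E[F(x)-F^*]\le\epsilon$ in*
$$O\Big(\big(m+D+(\sqrt{m/n}+\chi)\kappa\big)\log\frac\Delta\epsilon\Big)$$
*iterations.*

**Remark 3 (Comparison under the PL condition).** The rate in [1, Theorem 2] contains the terms $m^{2/3}\kappa^{4/3}/n^{1/3}$ and $\lambda^2n\kappa/(1-\lambda)^3$. Theorem 3 is never worse than that rate, up to a constant. Indeed, $W^t$ has no zero entry once $\lambda^t<1/n$, so $D\le3+\lambda^2n/(1-\lambda)$. We do not claim that Theorem 3 is optimal.

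## III. Examples

*1) Standard topologies.* Bounded-degree expanders have $\chi\asymp1$, although $\bar d\asymp\log n$. Rings and two-dimensional grids have $\chi\asymp D$. They contain two sets of at least $n/10$ nodes at distance $\gtrsim D$, which forces $\tau\gtrsim D$.

*2) A clique with a tail.* Attach a path of $\lfloor\sqrt n\rfloor$ nodes to a clique on the remaining nodes. Then $\bar d\asymp1$, so $\chi\asymp1$. On the other hand, $D\asymp\sqrt n$. By (6) below, $(1-\lambda)^{-1}\gtrsim\sqrt n/\log n$ for every $W$, and $(1-\lambda)^{-1/2}\gtrsim\sqrt n/\log n$ for every symmetric $W$. For $m\le n$, Theorem 1 therefore improves the coefficient of $L\Delta/\epsilon$ in the spectral gap and diameter bounds by a factor $\gtrsim\sqrt n/\log n$.

*3) Many scales.* To a clique on $4^S$ nodes, attach $4^{S-j}$ paths of length $2^j$ for each $j=1,\dots,S$. Then
$$\chi\asymp\sqrt{\log\log n},$$
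while $\bar d\asymp\log n$.

For the upper bound, note that a fraction $O(1/t)$ of the nodes lies at distance at least $t$ from the clique. Truncating $J$, as in the proof of Proposition 1, gives $\tau\lesssim1$. Every $B$ with $|B|\ge n/2$ meets the clique, so $a_j=2^j\pi_j\lesssim1$. Lemma 1(b) then gives $\sigma\lesssim\sqrt{\log S}$.

For the lower bound, let $B$ be the clique, so that $a_j\ge1/4$ for $1\le j\le S$. Split these indices into blocks of length $\lfloor\frac12\log_2S\rfloor$. Set $\theta_{jl}=S^{-1/2}$ when $l$ is the first index of the block containing $j$, and $\theta_{jl}=0$ otherwise. This array is admissible and has value $\gtrsim\sqrt{\log S}$.

## IV. Convergence analysis

### A. Preliminaries

The functional $\|\cdot\|_\star$ is monotone, homogeneous, subadditive, and invariant under shifts of the index.

**Lemma 1.** *For every integer $q\ge1$:*

*(a) $\|a\|_\infty\le\|a\|_\star\le\|a\|_1$. In particular, $[R]\le\bar R$.*

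*(b) $\|a\|_\star\le\sqrt q\,\|a\|_\infty+2^{-q}\|a\|_1$.*

*(c) If $\theta$ is admissible and $\sum\theta_{jl}^2\le4^{-q}$, then $\operatorname{val}(a,\theta)\le2^{-q}(1+\sqrt q)\|a\|_\star$.*

*Proof.* For (a), use a single entry $\theta_{jj}=1$ and the triangle inequality. For the other parts, split $\theta$ according to whether $j-l<q$. By Cauchy–Schwarz, the entries with $j-l<q$ contribute at most $\sqrt q\,\|a\|_\infty(\sum\theta_{jl}^2)^{1/2}$. By (2), the remaining entries have norm at most $2^{-q}$ in each row $j$, which gives (b). In case (c), the array $\theta'_{j,l+q}=2^q\theta_{jl}$, for $l\le j-q$, is admissible. So the remaining entries contribute at most $2^{-q}\|a\|_\star$. ∎

**Lemma 2.** *There is a mixing scheme with $t_0=\tau$ and $R=R^B$ for some $B$ with $|B|\ge n/2$.*

*Proof.* Let $A$ be $\tau$-local with $\|A-J\|\le0.01$. Its spectrum lies within $0.01$ of $\{0,1\}$. The resolvent of $J$ has norm at most $2$ on the circle $|z-1|=1/2$, and at most $3$ on $|z|=1/3$.

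Integrating over the first circle, the spectral projection $\Pi$ of $A$ satisfies $\|\Pi-J\|\le0.021$. Hence $\Pi$ is real and has rank one, with an eigenvalue $\lambda_0\in[0.99,1.01]$. Integrating $z^t(z-A)^{-1}$ over the second circle gives $\|A^t-\lambda_0^t\Pi\|\le1.04\cdot3^{-t}$. Therefore
$$\|(A/\lambda_0)^t-\Pi\|\le2^{-t},\qquad t\ge1.$$

Write $\Pi=uw^\top/(n\rho)$, where $u=\Pi\mathbf 1$, $w=\Pi^\top\mathbf 1$, and $\rho=\mathbf 1^\top\Pi\mathbf 1/n\in[0.97,1.03]$. Both $u$ and $w$ are within $0.021\sqrt n$ of $\mathbf 1$. Thus the set $U=\{i:u_i,w_i\ge1/2\}$ has at least $0.99n$ nodes.

For $i\in U$, put $\operatorname{in}(i)=\operatorname{out}(i)=i$. In turn, each $i\notin U$ picks as $\operatorname{in}(i)$ a not yet picked node $o\in U$ minimizing $d(i,o)$. Define $\operatorname{out}(i)$ in the same way, minimizing $d(o,i)$. Let $B$ be the set of nodes of $U$ that are never picked. Then $|B|\ge0.97n$, $d(i,\operatorname{in}(i))\le d(i,B)$, and $d(\operatorname{out}(i),i)\le d(B,i)$. Set
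$$[M_t]_{ir}=\frac{\rho\,[(A/\lambda_0)^t]_{\operatorname{out}(i),\operatorname{in}(r)}}{u_{\operatorname{out}(i)}\,w_{\operatorname{in}(r)}} .$$
The support condition in (3) follows from the triangle inequality. Substituting $\Pi$ for $(A/\lambda_0)^t$ in this formula gives $J$. Both maps are at most two-to-one, so $\|M_t-J\|\le1.03\,(2\sqrt2)^2\,2^{-t}\le9\cdot2^{-t}$. ∎

*Proof of Proposition 1.* Zeroing the entries of $J$ with $d(r,i)>t$ changes it by at most $\sqrt{\bar d/t}$ in Frobenius norm. Hence $\tau\lesssim1+\bar d$. For $|B|\ge n/2$ we have $d(B,i)\le\frac2n\sum_rd(r,i)$, and likewise for $d(i,B)$. Lemma 1(a) gives $\sigma\le4\bar d$.

Conversely, the matrix $M_t$ of Lemma 2 has no zero entry once $2^t>9n$. So $\bar d\lesssim\bar R+\tau\log(2n)$. Only $O(\log 2n)$ of the $\pi_j$ are nonzero, so $\bar R\lesssim\sigma\log(2n)$.

Let $\gamma=1-\lambda$ in general and $\gamma=\sqrt{1-\lambda}$ for symmetric $W$. Powers of $W$, respectively Chebyshev polynomials in $W$, give $t$-local matrices $A_t$ with
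$$\|A_t-J\|\le2e^{-\gamma t}. \tag{6}$$
Thus $\tau\lesssim1/\gamma$. For $U=\{i:d(B,i)>t\}$ we have $\mathbf 1_U^\top A_t\mathbf 1_B=0$, so (6) gives $|U|/n\le8e^{-2\gamma t}$. The same holds for $d(i,B)$. Summing over $t$ shows that the mean of $R^B$ is $O(1/\gamma)$. ∎

For the rest of this section, let $(\mathsf Sy)^k=y^{k-1}$ and $\delta=1-\mathsf S$. Put $\|y\|_T^2=\sum_{k\le T}\mathbb E\|y^k\|^2$. The shift $\mathsf S$ does not increase this norm. For a node-indexed family, $\|y_\bullet\|_T^2=\frac1n\sum_i\|y_i\|_T^2$. We set $x^k=0$ for $k\le0$, and
$$v:=\|\delta x\|_T,\qquad \varepsilon_i:=x_i-x,\qquad P_i:=2\mathsf S^{h_i}-\mathsf S^{2h_i}.$$
Then $\hat x_i=P_ix_i$ and $q_i=(1-\mathsf S^{h_i})\hat g_i+\mathsf S^{h_i}g_i$.

Let $\mathcal F^k$ be generated by all samples that the estimators draw for steps up to $k$. Both $x_i^k$ and $\hat x_i^k$ are $\mathcal F^{k-1}$-measurable. All these norms are finite, since the samples take finitely many values.

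### B. Bounds on the local estimators

**Lemma 3.** *Let $z\in\{x_i,\hat x_i\}$, $g=\operatorname{Est}_i[z]$, and $\nu=g-\nabla f_i(z)$. Then*
$$\|\nu\|_T\le\sqrt{8n}\,L\|\delta z\|_T,\qquad\|\delta g\|_T\le5L\|\delta z\|_T .$$
*Errors $\nu$ at different nodes are orthogonal in $L^2$, at all pairs of steps.*

*Proof.* We have $\nu^k=(1-1/Q)\nu^{k-1}+\zeta^k$, where $\zeta^k$ is the sample mean in the estimator minus its $\mathcal F^{k-1}$-conditional expectation. The $\zeta^k$ are martingale differences and are conditionally independent across nodes. This gives the orthogonality.

Each table entry is at most $Q$ steps old. Hence each sampled term has norm at most
$$L\|\delta z^k\|+\frac LQ\sum_{s=1}^Q\|\delta z^{k-s}\|,$$
and so $\|\zeta\|_T\le2L\|\delta z\|_T/\sqrt b$. The martingale property gives $\|\nu\|_T^2\le Q\|\zeta\|_T^2$, and $Q/b\le m/b^2+1\le2n$. This proves the first bound. For the second, $\|\delta\nu\|_T\le\|\zeta\|_T+\|\nu\|_T/Q\le4L\|\delta z\|_T$. ∎

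### C. Bounds on the consensus error

**Lemma 4.** *If $\alpha\le1/(2000L)$, then $\|\varepsilon_\bullet\|_T\le v$ and $\|\delta x_\bullet\|_T\le3v$.*

*Proof.* Replacing $M_t$ by $J$ in (4) gives $x^k$. By (3),
$$\|\varepsilon_\bullet\|_T\le\alpha\sum_t9t2^{-t}\|\delta q_\bullet\|_T=18\alpha\|\delta q_\bullet\|_T.$$
Lemma 3 and $\|\delta\hat x_i\|_T\le3\|\delta x_i\|_T$ give $\|\delta q_i\|_T\le35L\|\delta x_i\|_T$. Also $\|\delta x_\bullet\|_T\le v+2\|\varepsilon_\bullet\|_T$. Hence $\|\varepsilon_\bullet\|_T\le\frac13(v+2\|\varepsilon_\bullet\|_T)$, and both claims follow. ∎

### D. Bounds on the delay error

**Lemma 5.** *Let $e_i=\nabla f_i(x)-\nabla f_i(P_ix)$. Then $\big\|\frac1n\sum_i(1-\mathsf S^{h_i})e_i\big\|_T\lesssim Lv$.*

*Proof.* We argue for each sample path, then square and take expectations. Redefine $x^k=x^T$ for $k>T$. This does not affect steps up to $T$, and it makes every $e_i$ finitely supported. In this proof, norms are those of $\ell_2(\mathbb Z)$, and $v=\|\delta x\|$, which we may assume positive.

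Let $a_j$ be $2^j$ times the fraction of nodes with $h_i=2^j$. We have $a_1\le2$. For $j\ge2$, the sequence $a$ is a shift of $(2^j\pi_j)$ multiplied by $2/b$. Hence $\|a\|_\star\le2+2[R]/b\le4$.

Put $E_j=\frac1n\sum_{i:h_i=2^j}e_i$. Since $1-P_i=(1-\mathsf S^{h_i})^2$, smoothness gives
$$\|E_j\|\le a_jL\,2^{-j}\|(1-\mathsf S^{2^j})^2x\|,\qquad\|\delta E_j\|\le4a_jL\,2^{-j}v. \tag{7}$$
Let $E_{jl}$ be the part of $E_j$ with Fourier frequencies $2^{-l}<|\omega|\le2^{1-l}$, where $|\omega|\le\pi$. For $a_j>0$ and all $l$, define $\theta_{jl}=\|E_{jl}\|/(a_jLv)$.

By Parseval's identity and the first bound in (7),
$$\sum_{j,l}\theta_{jl}^2\le\sup_\omega\sum_j\frac{|1-e^{\mathrm i2^j\omega}|^4}{4^j|1-e^{\mathrm i\omega}|^2}\lesssim\sup_\omega\sum_j\min\{(2^j\omega)^2,(2^j\omega)^{-2}\}\lesssim1 .$$
The second bound in (7) gives $\sum_l4^{j-l}\theta_{jl}^2\lesssim1$ for each $j$. So the entries with $l\le j$ form a bounded multiple of an admissible array.

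On band $l$, the operator $1-\mathsf S^{2^j}$ has norm at most $2\min\{1,2^{j-l}\}$. The band-$l$ part of $\sum_j(1-\mathsf S^{2^j})E_j$ therefore has norm at most
$$2Lv\Big(\sum_{j\ge l}a_j\theta_{jl}+\sum_{j<l}2^{j-l}a_j\theta_{jl}\Big).$$
As a sequence in $l$, the first sum has $\ell_2$-norm $\lesssim\|a\|_\star$. By Cauchy–Schwarz, the second has $\ell_2$-norm $\lesssim\|a\|_\infty$. The bands are orthogonal, so the claim follows. ∎

### E. Proof of Theorem 1

Let $\nu_i,\hat\nu_i$ be the errors of $g_i,\hat g_i$. We split $\bar q-\nabla F(x)$ into three parts.

- The sampling error is $\frac1n\sum_i[(1-\mathsf S^{h_i})\hat\nu_i+\mathsf S^{h_i}\nu_i]$. Its summands are orthogonal and have norm at most $7\sqrt{8n}L\|\delta x_i\|_T$. By Lemma 4, its norm is at most $60Lv$.
- Replacing each $x_i$ by $x$ in the exact gradients causes an error of norm at most $7L\|\varepsilon_\bullet\|_T\le7Lv$.
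- What remains is $-\frac1n\sum_i(1-\mathsf S^{h_i})e_i$, which Lemma 5 bounds.

Hence $\|\bar q-\nabla F(x)\|_T\le C_1Lv$ for a universal $C_1$. Take $c_1=\min\{1/2000,\,1/(2C_1+1)\}$.

Since $x^{k+1}-x^k=-\alpha\bar q^k$ for $k\ge0$, smoothness gives
$$F(x^{k+1})\le F(x^k)-\Big(\frac1\alpha-\frac L2\Big)\|x^{k+1}-x^k\|^2+\langle\nabla F(x^k)-\bar q^k,\,x^{k+1}-x^k\rangle .$$
Sum over $0\le k<T$, take expectations, and apply Cauchy–Schwarz. This yields $v^2/\alpha\le\Delta+(C_1+\frac12)Lv^2$, so $v^2\le2\alpha\Delta$. Consequently,
$$\sum_{k=0}^{T-1}\mathbb E\|\nabla F(x^k)\|^2\le(v/\alpha+C_1Lv)^2\le4.5\,\Delta/\alpha .$$
Adding $L^2\|\varepsilon_\bullet\|_T^2\le2\alpha L^2\Delta$ and letting $T\to\infty$ proves (5). The series in (5) is then finite almost surely, which gives the limits. The choice $T=\lceil5\Delta/(\alpha\epsilon)\rceil$ gives an $\epsilon$-accurate output.

It remains to count iterations. Group them into periods of length $6b$, which suffices for one step of both estimators. Node $i$ computes $q_i^k$ in period $k-h_i/2$. For this it needs $x_i^{k-h_i}$, and hence $q_r^s$ for $s\le k-h_i-t$ whenever $[M_t]_{ir}\ne0$.

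Node $r$ finishes these vectors at least $h_i/2+h_r/2+t-1$ full periods before they are needed. This is at least
$$6b(h_i/4+h_r/4+t)\ge R_i+R_r+t\,t_0\ge d(r,i)$$
iterations, so they arrive in time. Step 2 of the algorithm thus takes $O(b(T+\max_ih_i))=O(bT+D)$ iterations. Steps 1 and 3 take $O(m+D)$. Lemma 2 gives the last claim. ∎

### F. Proof of Theorem 3

Condition on the starting point of a run, and let $\Delta'$ be its gap. By (5) and Assumption 3, the expected gap of the output is at most $5\Delta'/(2\mu\alpha T)\le\Delta'/2$. One run takes $O(m+D+b\kappa)$ iterations, and $\lceil\log_2(\Delta/\epsilon)\rceil$ runs suffice. ∎

## V. Lower bound analysis

Call an instance *$(t,g)$-hard* if:

- its components are $C$-smooth and $F(0)-F^*\le Cg$;
- every output after fewer than $t$ iterations has $\|\nabla F\|\ge\eta$, for a universal $\eta>0$.

Rescale each component as $f\mapsto(L/C)s^2f(\cdot/s)$, with $s=2C\sqrt\epsilon/(L\eta)$. This shows that $K^*\ge t$ whenever $g\le c_2L\Delta/\epsilon$, for a universal $c_2>0$.

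A gradient *creates* a coordinate if that coordinate is zero in the query and nonzero in the gradient. By induction, a nonzero coordinate in a query of node $i$ at iteration $t$ was created at some node $r$ at an iteration $t'<t$ with $t'+d(r,i)\le t$.

Fix a smooth nondecreasing $\psi$ with $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on $[1,\infty)$. In Subsections B and C, all $m$ components at a node are equal.

### A. The sampling and start-up terms

The sampling bound is known in greater generality [6]. We include a short proof for our model.

**Lemma 6.** *If $\epsilon<L\Delta$, then $K^*\ge\max\{m/2,D\}$. For every $T\ge1$, there is an $(mT/2,\sqrt NT)$-hard instance.*

*Proof.* Index all components by $c\le N$, and take $f_c=\frac L2\|x\|^2-\sqrt{2NL\Delta}\,x_c$. The gap is $\Delta$. After at most $m/2$ iterations, half the coordinates are still zero, so $\|\nabla F\|^2\ge L\Delta$.

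Next, let $d(r,i)=D$. Give every node the function $\frac L2x^2$, and add $-n\sqrt{2L\Delta}\,x$ at node $r$. After fewer than $D$ iterations, node $i$ must output $0$, where $|F'|^2=2L\Delta$.

For the last claim, use blocks $z_1,\dots,z_T\in\mathbb R^N$. Let $\Psi(z)=\psi(\frac4N\sum_c\psi(8z_c)-2)$, with the convention $\Psi(z_0)=1$, and set
$$f_c=\sum_{k=1}^T\Big[\frac{\|z_k\|^2}{2\sqrt N}-N\Psi(z_{k-1})\arctan\frac{z_{k,c}}{\sqrt N}\Big].$$
We have $0\le\partial_c\Psi\lesssim1/N$ and $\|\nabla^2\Psi\|\lesssim1/N$, so $f_c$ is $C$-smooth. The gap is at most $T\sqrt N/2$. Only $f_c$ creates $z_{k,c}$, and only when $\Psi(z_{k-1})>0$. Making $\Psi(z_k)$ positive requires more than $N/2$ nonzero entries. Thus $\Psi(z_T)=0$ after fewer than $mT/2$ iterations.

Suppose $\|\nabla F\|\le\eta$ at such a point. Every entry satisfies $(z_{k,c})_-\le\sqrt N|\partial_{k,c}F|$, so $\sum_c\arctan(z_{k,c}/\sqrt N)\ge-\sqrt N\eta$ for each $k$. Take the first $k$ with $\Psi(z_k)<1$. More than $N/4$ entries of $z_k$ are below $1/8$, and at each of them
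$$-\sqrt N\,\partial_{k,c}F\ge\frac1{1+z_{k,c}^2/N}-z_{k,c}-C\eta\ge\frac12-C\eta .$$
This contradicts $\|\nabla F\|\le\eta$ when $\eta$ is small. ∎

### B. The averaging term

**Lemma 7.** *For every $T\ge1$, there is a $(\tau T,T)$-hard instance.*

*Proof.* Suppose $\tau\ge2$. The distance from $J$ to the $(\tau-1)$-local matrices exceeds $1/100$. By duality, there is a matrix $Y$ of nuclear norm one with $\langle Y,J\rangle>1/100$ and $Y_{ir}=0$ whenever $d(r,i)<\tau$. Its singular value decomposition gives two families of vectors $u_r,v_i$, each of mean square one, with $\langle v_i,u_r\rangle=nY_{ir}$. Thus $\langle\bar u,\bar v\rangle>1/100$.

Replace every vector longer than $400$ by zero. This moves each mean by at most $1/400$. After dividing all vectors by $400$, we have
$$\|u_r\|,\|v_i\|\le1,\qquad\rho:=\langle\bar u,\bar v\rangle\gtrsim1,\qquad\langle v_i,u_r\rangle=0\ \text{ if }d(r,i)<\tau. \tag{8}$$
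If $\tau=1$, take $u_r=v_i=1$ instead.

Use vectors $z_1,\dots,z_T$ and scalars $\xi_1,\dots,\xi_T$, with $\xi_0=1$ and $\xi_{T+1}=0$. Let $V(s)=2\operatorname{dist}(s,[0,1])^2$, and define the $C$-smooth functions
$$f_i=\sum_{k=1}^T\Big[\tfrac12\|z_k\|^2-\langle z_k,\xi_{k-1}u_i+\xi_kv_i\rangle+\tfrac12\|\bar u\|^2\xi_{k-1}^2+\tfrac12\|\bar v\|^2\xi_k^2+\rho V(\xi_k)\Big].$$
Then
$$F=\sum_k\tfrac12\|z_k-\xi_{k-1}\bar u-\xi_k\bar v\|^2+\rho\sum_k\big[V(\xi_k)-\xi_{k-1}\xi_k\big].$$
Since $V(s)\ge s^2-2$, the gap is $O(T)$.

Put $G_k=V'(\xi_k)-\xi_{k-1}-\xi_{k+1}$. Differentiating $F$ shows that $\rho|G_k|\le3\|\nabla F\|$. Suppose $\xi_T=0$, and let $e=\max_k(\xi_k)_-$. If $e>0$, then $G_k\le-2e$ at a minimal coordinate. At the first $k$ with $\xi_k<1$, we have $G_k\le e-1$. Hence $\|\nabla F\|\ge2\rho/9$.

Let $t_k$ be the first iteration at which a query is nonzero in one of $\xi_k,z_{k+1},\xi_{k+1},\dots$, and let $t_0=1$. By induction on $t<t_k$, the $z_k$-block of the query and of the gradient of node $i$ at iteration $t$ lies in
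$$\operatorname{span}\{u_r:d(r,i)\le t-t_{k-1}\}.$$
Among $\xi_k,z_{k+1},\dots$, the only possibly nonzero partial derivative is $\partial_{\xi_k}f_i=-\langle z_k,v_i\rangle$. It vanishes for $t<t_{k-1}$. If $\tau\ge2$, it vanishes for $t<t_{k-1}+\tau$ by (8). In both cases $t_k\ge t_{k-1}+\tau$, so $t_T\ge1+\tau T$. ∎

### C. The remote-node term

**Lemma 8.** *Suppose $\sigma\ge2$, and let $\Gamma$ be the power of two in $(\sigma/4,\sigma/2]$. For every integer $T\ge2D/\Gamma$, there is a $(\Gamma T,T)$-hard instance.*

*Proof.* **Parameters.** Let $B$ attain $\sigma$. Let $A_j=\{i:2^j\le R_i^B<2^{j+1}\}$, $\pi_j=|A_j|/n$, and $a_j=2^j\pi_j$. Note that $\sum_j\pi_j\le1/2$.

Choose an admissible $\theta$ of value at least $1.5\Gamma$. By (2), $\sum_ja_j\theta_{jl}\le2^l$. Deleting the columns with $2^l<\Gamma$ therefore lowers the squared value by at most $\Gamma^2/3$. Delete them, and scale $\theta$ down so that its value is exactly $\Gamma$. Keep only the finitely many pairs $(j,l)$ with $a_j\theta_{jl}>0$. For the indices that occur, set
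$$h_l=2^l/\Gamma,\qquad r_{jl}=\theta_{jl}h_j,\qquad w_l=\sum_j\pi_jr_{jl}.$$
The $h_l$ are integer powers of two, at most $T$, and
$$\sum_lw_l^2=1,\qquad\sum_l(r_{jl}/h_l)^2\le1\ \text{ for each }j. \tag{9}$$
Write $k_l=h_l\lfloor k/h_l\rfloor$. For $j\ge l$ we have $(k_l)_j=k_j$.

**The instance.** There are four kinds of scalar variables:

- a *clock* $u$;
- *tokens* $\xi_1,\dots,\xi_T$, with the conventions $\xi_k=2$ for $k\le0$ and $\xi_k=0$ for $k>T$;
- *triggers* $z_{jl,s}$, for multiples $s$ of $h_j$ in $[0,T)$;
- *keys* $y_{l,s}$, for multiples $s$ of $h_l$ in $[0,T)$.

Tokens activate triggers in $B$, triggers activate keys at remote nodes, and keys activate the next token in $B$. The clock selects the keys in use, which keeps the functions smooth.

Let $\phi(s)=10+5\arctan s$. It is positive and bounded, and $\phi'\ge1$ on $[-2,2]$. Let $\beta:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$, and supported in $[-2,2]$. Define
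$$Z=\int_0^u\sum_{k\in\mathbb Z}\big(1-2\psi(\xi_k-1)\big)\max\{1-|s-k|,0\}\,ds,\qquad Y_k=\sum_lw_l^2\,\psi(8y_{l,k_l}/w_l),$$
$$U_j(z,\xi)=\tfrac12z_-^2-\psi(\xi)\phi(z)-\int_0^z\psi(s)\psi(h_j+1-s)\,ds .$$
With a universal constant $\Lambda$ to be chosen, set
$$\begin{aligned}H={}&\Lambda Z+\sum_{k=1}^T\big[\tfrac12(\xi_k)_-^2-\psi(\xi_{k+1})\phi(\xi_k)\big]+\sum_{j,l,s}\theta_{jl}^2\,U_j(z_{jl,s}/\theta_{jl},\xi_s)\\&+\tfrac12\|y\|^2-\sum_{k=0}^{T-1}\beta(u-k)\phi(\xi_{k+1})Y_k,\\H_j={}&-\sum_{l,s}r_{jl}^2\,\beta\Big(\frac{u-s}{h_l}\Big)\psi\Big(\frac{z_{jl,s_j}}{r_{jl}}\Big)\arctan\frac{y_{l,s}}{r_{jl}},\end{aligned}$$
where the last sum runs over the keys. Nodes in $B$ hold $(n/|B|)H$, and nodes in $A_j$ hold $H_j$. Thus $F=H+\sum_j\pi_jH_j$.

**Smoothness and gap.** For any $u$, at most five terms of the last sum in $H$ are active. For each $l$, at most five terms of $H_j$ are active. By (9), each $Y_k$ has bounded gradient and Hessian. Each token is coupled to at most one trigger per pair $(j,l)$, and $\sum\theta_{jl}^2\le1$. The remaining terms of $H$ have bounded second derivatives and couple boundedly many variables at a time. So $H$ is $C$-smooth.

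A term of $H_j$ has Hessian form bounded in absolute value by $C((r_{jl}/h_l)^2du^2+dz^2+dy^2)$. By (9), $H_j$ is also $C$-smooth.

We have $F(0)\le0$ and $Z\ge-T-1$. The token terms and the last sum in $H$ are at least $-CT$. Each pair $(j,l)$ has at most $2T/h_j$ triggers, and $U_j\ge-Ch_j$, so the triggers contribute at least $-CT$. Finally,
$$\tfrac12\|y\|^2+\sum_j\pi_jH_j\ge\sum_{l,s}\big(\tfrac12y_{l,s}^2-w_l|y_{l,s}|\big)\ge-T/2.$$
Hence the gap is $O(T)$.

**Speed of progress.** Since $\psi$ is flat on $(-\infty,0]$, the following rules hold.

- The token $\xi_{k+1}$ is created only in $B$, and only if $\xi_{k+2}\ne0$ or some $y_{l,k_l}\ne0$.
- The key $y_{l,s}$ is created only in some $A_j$, and only if $z_{jl,s_j}\ne0$.
- The trigger $z_{jl,s}$ is created only in $B$, and only if $\xi_s\ne0$.

Let $t_k$ be the first iteration at which a query has a nonzero token of index at least $k$, and let $t_0=1$. We show by induction that $t_k\ge1+\Gamma k$.

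A token $\xi_{k'+1}$ with $k'\ge k$ appears at iteration $t_{k+1}$. It was created earlier in $B$, at a query where $\xi_{k'+2}=0$, and hence through a key $y_{l,k'_l}$. That key was created at some $i\in A_j$ through the trigger $z_{jl,k'_j}$. The trigger was created in $B$, at a query with $\xi_{k'_j}\ne0$. The round trip through $i$ takes at least $2^j=\Gamma h_j$ iterations. Therefore $k'_j\le k$ and
$$t_{k+1}\ge t_{k'_j}+\Gamma h_j\ge1+\Gamma(k'_j+h_j)\ge1+\Gamma(k+1).$$
So $\xi_T=0$ in every output after fewer than $\Gamma T$ iterations.

**The gradient is large when $\xi_T=0$.** Suppose that $\xi_T=0$ and $\|\nabla F\|\le\eta$, for a small universal $\eta$. We derive a contradiction in six steps.

*(i) The tokens are ordered.* Every term of $F$ is nonincreasing in each token. If $1\le k<T$, $\xi_{k+1}\ge1$, and $\xi_k\le2$, then $\partial_{\xi_k}F\le-1$, which is excluded. From now on, let $k\in[0,T)$ be the last index with $\xi_k\ge1$. All earlier tokens are at least $2$.

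*(ii) The keys are bounded.* We have $\partial_{y_{l,s}}F=y_{l,s}-p_{l,s}$, where $0\le p_{l,s}\le Cw_l$. Hence
$$|y_{l,s}|\le Cw_l+|\partial_{y_{l,s}}F|,\qquad(y_{l,s})_-\le|\partial_{y_{l,s}}F|.$$

*(iii) The clock points to $k$.* By (i), $\partial_uZ=-1$ for $u\le k-1$, and $\partial_uZ=1$ for $u\ge k+1$. The other terms contribute to $|\partial_uF|$ at most $C+C\sum_lw_l\max_s|y_{l,s}|$. By (ii) and (9), this is at most a universal $C_2$ that does not depend on $\Lambda$. Choosing $\Lambda=C_2+1$ forces $|u-k|\le1$. Thus $\beta(u-k)=1$, and $\beta((u-k_l)/h_l)=1$ for all $l$.

*(iv) Most triggers are active.* Call $(j,l)$ *late* if $z_{jl,k_j}<r_{jl}$. Since $\xi_{k_j}\ge1$, the derivative of $H$ in a late trigger is at most $-\theta_{jl}$. The derivative of $\pi_jH_j$ in it is at most $C\pi_j\max_s(y_{l,s})_-$. By (ii),
$$\sum_{(j,l)\text{ late}}\theta_{jl}^2\le C\eta^2.$$
Put $\ell_l=\sum_{j:(j,l)\text{ late}}\pi_jr_{jl}$. Then $\Gamma\|\ell\|$ is the value of the array of late entries. Since $\|a\|_\star=\sigma<4\Gamma$, Lemma 1(c) gives $\|\ell\|\le1/16$ for small $\eta$.

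*(v) Most keys are active.* Call $l$ *bad* if $y:=y_{l,k_l}<w_l/8$. If $y<-w_l$, then $|\partial_yF|\ge w_l$ by (ii). Otherwise $|y|\le w_l$, and each pair that is not late and has $r_{jl}\ge w_l$ adds at least $\pi_jr_{jl}/2$ to $p_{l,k_l}$. The pairs with $r_{jl}<w_l$ account for at most half of $w_l$, because $\sum_j\pi_j\le1/2$. Hence $p_{l,k_l}\ge w_l/4-\ell_l/2$.

In both cases $w_l\le8|\partial_yF|+4\ell_l$. It follows that $\sum_{l\text{ bad}}w_l^2\le(8\eta+1/4)^2\le1/4$, and so $Y_k\ge3/4$.

*(vi) The next token has a large derivative.* We have $\xi_{k+1}<1$, $\beta(u-k)=1$, and $Y_k\ge3/4$. Therefore $\partial_{\xi_{k+1}}F\le-3/4$, a contradiction. ∎

### D. Proof of Theorem 2

The upper bound is Theorem 1. For the lower bound, let $X=c_2L\Delta/\epsilon$, and choose $c_0<1$ so that $X\ge1$.

Lemma 6 gives $K^*\gtrsim m+D$. If $X\ge\sqrt N$, the same lemma with $T=\lfloor X/\sqrt N\rfloor$ gives $K^*\gtrsim\sqrt{m/n}\,X$. Otherwise $\sqrt{m/n}\,X\le m$, and this bound already holds.

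Lemma 7 with $T=\lfloor X\rfloor$ gives $K^*\gtrsim\tau X$. This also covers the term $\sigma X$ when $\sigma<2$. If $\sigma\ge2$ and $\Gamma\lfloor X\rfloor\ge2D$, Lemma 8 gives $K^*\gtrsim\sigma X$. In the remaining case, $\sigma X\lesssim D\le K^*$. Adding these bounds completes the proof. ∎

## VI. Conclusion

We have determined, up to universal constants, the iteration complexity of decentralized smooth non-convex finite-sum optimization on every strongly connected network. The network enters through the diameter, which is paid once, and through $\chi$, which multiplies $L\Delta/\epsilon$. Three questions remain open: extending the network lower bounds beyond linear-span methods, closing the logarithmic gap for short messages, and finding the exact complexity on each graph under the PL condition.
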